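\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BiRic}{BiRic}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\conjrad}{conj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spec}{spec}
\newcommand{\bR}{\mathbb R}
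\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\allowdisplaybreaks[2]

\title[Conjugate radius and bi-Ricci curvature in higher dimensions]{Conjugate radius bounds under positive bi-Ricci curvature: higher dimensions and four-dimensional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M^n$ be a complete noncompact manifold with bi-Ricci curvature at least $b>0$. We show that its conjugate radius is at most $\pi\sqrt{5/b}$ if $n=6$, and we lower the known bound for $n=5$. In every dimension, if zero lies in the spectrum of the Hodge Laplacian on one-forms, the conjugate radius exceeds the cylindrical value $\pi\sqrt{(n-2)/b}$ by a factor of at most $\sqrt{(n+12)/(n+11)}$. For $n=5,6$, the injectivity radius obeys this last bound with no spectral assumption. In dimension four, we show that the only manifolds with at least two ends attaining R.~Li's sharp bound are quotients of the round cylinder, and we prove a sharp sphere theorem for closed manifolds.
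\end{abstract}
\maketitle

\section{Introduction}

All ambient manifolds are connected and have no boundary, and \emph{open} means complete and noncompact. We write $\conjrad_g(x)\in(0,\infty]$ for the shortest length at which a geodesic starting from $x$ meets a conjugate point, and put
\[
 \conjrad(M,g)=\inf_{x\in M}\conjrad_g(x),\qquad
 \conjrad_\infty(M,g)=\liminf_{x\to\infty}\conjrad_g(x).
\]
On an open manifold, $\inj(M,g)\le\conjrad(M,g)\le\conjrad_\infty(M,g)$.

Green \cite{Gre63} showed that a closed $n$-manifold with conjugate radius at least $\pi$ has average scalar curvature at most $n(n-1)$. Ge and Zhang \cite{GZ26} obtained a version for open manifolds that involves the bottom $\lambda_0(M)$ of the spectrum of $-\Delta$. Gromov \cite{Gro25} conjectured that $\Scal_g\ge(n-1)(n-2)$ forces $\conjrad(M,g)\le\pi$ on an open manifold. After a first estimate by Ge and C.~Li \cite{GL26}, Liu \cite{Liu26} proved this for $n=3$. C.~Li \cite{CLi26} proved it in all dimensions under the additional assumption $\Ric_g\ge0$.

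We study the corresponding problem for the bi-Ricci curvature of Shen and Ye \cite{SY96}, defined on orthonormal pairs by
\[
 \BiRic_g(v,w)=\Ric_g(v,v)+\Ric_g(w,w)-\sec_g(v\wedge w).
\]
The cylinder $\bS^{n-1}(r)\times\bR$ has $\min\BiRic=(n-2)/r^2$, and its conjugate and injectivity radii equal $\pi r$. The best possible bound for open manifolds with $\BiRic_g\ge b>0$ would therefore be
\begin{equation}\label{eq:cylinder}
 \conjrad(M,g)\le\pi\sqrt{\frac{n-2}{b}}.
\end{equation}
For $n=3$ this is Liu's theorem. R.~Li \cite{RLi26} proved \eqref{eq:cylinder} for $n=4$, leaving the equality case open, and obtained the bound $2\pi/\sqrt b$ for $n=5$. His argument uses separating hypersurfaces of bounded diameter and gives no estimate for $n\ge6$. In those dimensions, Xu's examples \cite{Xu25} show that uniformly positive bi-Ricci curvature no longer controls the Urysohn $1$-width.

Our main theorem passes this dimension barrier and comes close to \eqref{eq:cylinder}. Let $\Delta_1$ be the Hodge Laplacian on $L^2$ one-forms.

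\begin{theorem}\label{thm:main}
Let $(M^n,g)$, $n\ge3$, be an open manifold with $\BiRic_g\ge b>0$.
\begin{enumerate}
\item[(a)] If $n\in\{5,6\}$, then
\[
 \conjrad(M,g)\le\pi\sqrt{\frac{c_n}{b}},\qquad
 c_5=\frac{10-\sqrt7}{2}<3.68,\quad c_6=5.
\]
\item[(b)] If $0\in\spec\Delta_1$, or if $n\in\{5,6\}$ and $\inj(M,g)>0$, then
\begin{equation}\label{eq:main}
 \conjrad(M,g)\le\pi\sqrt{\frac{n-2}{b}}\,\sqrt{\frac{n+12}{n+11}}.
\end{equation}
\end{enumerate}
In particular, for $n\in\{5,6\}$ the right side of \eqref{eq:main} always bounds $\inj(M,g)$.
\end{theorem}

No Ricci lower bound is assumed. The last factor in \eqref{eq:main} is below $1.031$ for $n\ge5$ and tends to $1$ as $n\to\infty$. Cylinders satisfy the hypothesis of (b), so that estimate is asymptotically sharp.

The condition $0\in\spec\Delta_1$ holds if $M$ has two ends of infinite volume. It also holds if $\vol M=\infty$ and $\lambda_0(M)=0$, for instance when the volume is infinite and grows subexponentially; see Lemma~\ref{lem:gap}. Part (a) needs the curvature bound only outside a compact set; see Theorem~\ref{thm:infinity}.

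These bounds are stronger than those one would get from Gromov's conjecture. Indeed, $\BiRic_g\ge b$ gives only $\Scal_g\ge n(n-1)b/(2n-3)$, which would lead to the constants $21/5$ and $6$ in place of $c_5$ and $c_6$.

In dimension four we strengthen R.~Li's sharp bound by a rigidity statement. We normalize $b=2$ and write $\widetilde M$ for the Riemannian universal cover.

\begin{theorem}\label{thm:four}
Let $(M^4,g)$ be complete, with $\BiRic_g\ge2$ and $\conjrad(M,g)\ge\pi$.
\begin{enumerate}
\item[(a)] If $M$ has at least two ends, then $M$ is isometric to $(\bS^3(1)/\Gamma)\times\bR$ for a spherical space form $\bS^3(1)/\Gamma$.
\item[(b)] If $M$ is closed, then $\widetilde M$ is homeomorphic to $\bS^4$, or isometric to $\bS^3(1)\times\bR$, or isometric to $\mathbb{CP}^2$ with holomorphic sectional curvature $1$.
\end{enumerate}
If $\conjrad(M,g)>\pi$, then $\widetilde M$ is homeomorphic to $\bS^4$, with no assumption on compactness or ends.
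\end{theorem}

Three questions are not settled here. We do not reach the exact constant \eqref{eq:cylinder} for $n\ge5$. We do not remove the spectral hypothesis for $n\ge7$. We also do not decide whether a simply connected one-ended four-manifold can attain equality in \eqref{eq:cylinder}.

The proof of Theorem~\ref{thm:main} averages index forms over the unit tangent bundle, as in \cite{Gre63}. The variations are orthogonal to both the geodesic and an auxiliary vector field, and are weighted by a power of the sine of the angle between the two. Such variations were introduced by C.~Li \cite{CLi26}, who used $\Ric_g\ge0$ to make the derivative terms small. We instead compute these terms exactly, for real exponents, and show that the Bochner formula absorbs them when the field is nearly harmonic or nearly $3$-harmonic. In dimension six the second case requires a negative exponent.

Theorem~\ref{thm:four}(a) combines the homological obstruction of \cite{RLi26} with the approximation scheme of Zhu \cite{Zhu23} and the foliation argument of Bray, Brendle and Neves \cite{BBN10}. Liu \cite{Liu26} proved a related rigidity theorem for closed three-manifolds.

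\section{An averaged index estimate and its quadratic form}

We use $\Delta=\dive\nabla$, and regard the derivative of a vector field $Y$ as the endomorphism $v\mapsto\nabla_vY$. For compactly supported $Y\in W^{1,2}$, the integrated Bochner formula is
\begin{equation}\label{eq:bochner}
 \int_M\Ric(Y,Y)=\int_M(\dive Y)^2-\trace\bigl((\nabla Y)^2\bigr).
\end{equation}
Integrals over the unit tangent bundle $SM$ use the Liouville measure. For $0<\ell<\infty$, call an open set $U$ in a complete manifold \emph{$\ell$-admissible} if $\conjrad_g(x)\ge\ell$ whenever $\dist(x,U)\le\ell$. We begin with Green's averaging argument.

\begin{lemma}\label{lem:green}
Let $U$ be $\ell$-admissible, and let $f_0,f_1,f_2$ be continuous functions on $SM$ with compact support over $U$. Suppose that each unit-speed geodesic $\gamma:[0,\ell]\to M$ carries finitely many smooth normal fields $Z_i$ with
\[
 \sum|Z_i|^2=f_0(\gamma'),\qquad \sum|Z_i'|^2=f_1(\gamma'),\qquad
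 \sum\langle R(Z_i,\gamma')\gamma',Z_i\rangle=f_2(\gamma').
\]
Then $\int_{SM}f_2\le\int_{SM}(f_1+\pi^2\ell^{-2}f_0)$.
\end{lemma}

\begin{proof}
Put $\chi(t)=\sin(\pi t/\ell)$. The index form $I$ is nonnegative on each segment that meets $U$, and the $Z_i$ vanish on the other segments. Integration by parts gives
\[
 0\le\sum_iI(\chi Z_i,\chi Z_i)
 =\int_0^\ell\chi(t)^2\bigl(f_1+\pi^2\ell^{-2}f_0-f_2\bigr)(\gamma'(t))\,dt.
\]
Integrate over $\gamma'(0)\in SM$ and use the invariance of the Liouville measure.
\end{proof}

We next define the quadratic form that collects the derivative terms. Fix $s\in\bR$ with $n+2s>3$, and set
\[
 k=n-1,\qquad m=n-2,\qquad D=n+2s,\qquad \kappa=D-1-\frac mk .
\]
Let $N$ be a unit vector in an $n$-dimensional Euclidean space. Write each unit vector $v\ne\pm N$ as
\[
 v=pN+\sigma w,\qquad \sigma=\sqrt{1-p^2},\qquad w\perp N,\quad |w|=1,
\]
and let $P$ be the orthogonal projection onto the $m$-dimensional space $\{N,v\}^\perp$. Let $\bE$ denote the average in $v$ for the probability measure proportional to $\sigma^{2s}dv$. Then $p$ and $w$ are independent, $w$ is uniformly distributed, and $p$ has density proportional to $(1-p^2)^{(D-3)/2}$. Hence
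\begin{equation}\label{eq:moments}
 \bE\,p^2=\frac1D,\qquad \bE\,\frac{p^2}{\sigma^2}=\frac1{D-3},\qquad
 \bE\,\frac{p^4}{\sigma^2}=\frac3{D(D-3)}.
\end{equation}
For an endomorphism $S$, define
\begin{align*}
 G(N,S,v)&=m\Bigl(\langle Sv,N\rangle-\frac{sp}{\sigma}\langle Sv,w\rangle\Bigr)^2+\frac{|PSv|^2}{\sigma^2},\\
 q_s(N,S)&=D\,\bE\,G(N,S,v)+\kappa\bigl((\trace S)^2-\trace(S^2)\bigr).
\end{align*}
Thus $q_s$ is a quadratic form in $S$, invariant under simultaneous rotation of $N$ and $S$.

\begin{proposition}\label{prop:integral}
Let $(M^n,g)$, $n\ge3$, be complete, and let $U$ be $\ell$-admissible with $\BiRic_g\ge b$ on $U$. Every vector field $Y\in W^{1,2}$ with compact support in $U$ satisfies
\begin{equation}\label{eq:integral}
 \Bigl((D-1)b-mD\frac{\pi^2}{\ell^2}\Bigr)\int_M|Y|^2
 \le\int_{\{Y\ne0\}}q_s\Bigl(\frac{Y}{|Y|},\nabla Y\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
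Suppose first that $Y$ is smooth. Put $r=|Y|$, $N=Y/r$ and $S=\nabla Y$. On the open set $\mathcal O=\{r>0,\ \sigma>0\}\subset SM$, the vector $\xi=(N-pv)/\sigma$ has length one and is orthogonal to $v$. A prime denotes differentiation along the geodesic flow. We have $rN'=Sv-\langle Sv,N\rangle N$, and $\xi'$ is orthogonal to $v$ and $\xi$. Therefore
\begin{equation}\label{eq:derivatives}
 r'=\langle Sv,N\rangle,\qquad r\sigma'=-p\langle Sv,w\rangle,\qquad
 r\xi'=\frac{PSv}{\sigma}.
\end{equation}

Let $F\in C_c^\infty(\mathcal O)$. On each interval where $\gamma'\in\mathcal O$, choose an orthonormal frame $e_1,\dots,e_m$ of $\{N,\gamma'\}^\perp$ with $Pe_i'=0$. Then $e_i'=-\langle e_i,\xi'\rangle\xi$. Apply Lemma~\ref{lem:green} to the fields $Z_i=Fe_i$, extended by zero. With $\mathcal R=\sum_i\langle R(e_i,v)v,e_i\rangle$, this gives
\[
 \int_{SM}F^2\mathcal R\le\int_{SM}m(F')^2+F^2|\xi'|^2+m\frac{\pi^2}{\ell^2}F^2.
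\]
Take $F=r\sigma^s\zeta(r/\delta)\zeta(\sigma/\delta)$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. By \eqref{eq:derivatives}, the first two terms on the right are bounded by $C|S|^2\sigma^{2s-2}$, uniformly in $\delta$. This function is integrable because $D>3$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:before-bochner}
 \int_{\{r>0\}}r^2\,\bE\,\mathcal R
 \le\int_{\{r>0\}}\bE\,G(N,S,v)+m\frac{\pi^2}{\ell^2}r^2.
\end{equation}

The space $\{N,v\}^\perp=\{N,w\}^\perp$ does not depend on $p$. Up to a term that is odd in $p$,
\[
 \mathcal R=p^2\bigl(\Ric(N,N)-\sec(N\wedge w)\bigr)
 +\sigma^2\bigl(\BiRic(N,w)-\Ric(N,N)\bigr).
\]
The average of $\sec(N\wedge w)$ is $\Ric(N,N)/k$, so \eqref{eq:moments} yields
\[
 D\,\bE\,\mathcal R\ge(D-1)b-\kappa\Ric(N,N).
\]
Insert this in \eqref{eq:before-bochner} and use \eqref{eq:bochner}. Since $\nabla Y=0$ almost everywhere on $\{Y=0\}$, the result is \eqref{eq:integral}.

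For general $Y$, choose smooth fields $Y_j$, compactly supported in $U$, converging to $Y$ in $W^{1,2}$ and almost everywhere. On $\{Y\ne0\}$, the directions $Y_j/|Y_j|$ converge almost everywhere, so the integrals of $q_s$ converge. The contribution of $\{Y=0\}$ is bounded in absolute value by $C\int_{\{Y=0\}}|\nabla Y_j|^2$, which tends to zero.
\end{proof}

We now find subspaces on which $q_s$ is negative. Put
\begin{equation}\label{eq:xn}
 x_n=\frac{2\bigl(k+\sqrt{2k-1}\bigr)}{m},\qquad
 c_n=m\Bigl(1+\frac1{x_n}\Bigr)=\frac{3n-5-\sqrt{2n-3}}{2}.
\end{equation}
For $n=5,6$, these $c_n$ are the constants of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:form}
In each of the following cases, $q_s(N,\cdot)$ is negative definite on the space of symmetric $S$ with $\trace S+t\langle SN,N\rangle=0$:
\begin{enumerate}
\item[(i)] $n\ge3$, $t=0$ and $s=6$;
\item[(ii)] $n\in\{5,6\}$, $t=1$, and $D-1$ is smaller than and sufficiently close to $x_n$.
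\end{enumerate}
In these cases there are $c,C>0$, depending only on $n$ and $s$, such that every $S$ satisfies
\begin{equation}\label{eq:coercive}
 q_s(N,S)\le-c|S|^2+C\Bigl(|S-S\tp|^2+\bigl(\trace S+t\langle SN,N\rangle\bigr)^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Decompose a symmetric $S$ according to $\bR N\oplus N^\perp$:
\begin{equation}\label{eq:blocks}
 S=\begin{pmatrix}y&z\tp\\ z&B\end{pmatrix},\qquad
 \tau=\trace B,\qquad B^\circ=B-\frac\tau k\operatorname{Id}.
\end{equation}
Then
\begin{gather*}
 G=m\Bigl(p\bigl(y-s\langle Bw,w\rangle\bigr)+\Bigl(\sigma-\frac{sp^2}{\sigma}\Bigr)\langle z,w\rangle\Bigr)^2
 +\Bigl|P\Bigl(B^\circ w+\frac p\sigma z\Bigr)\Bigr|^2,\\
 (\trace S)^2-\trace(S^2)=\frac mk\tau^2+2\tau y-|B^\circ|^2-2|z|^2.
\end{gather*}
The cross terms in both squares are odd in $p$. The averages in $w$ are
\begin{gather*}
 \bE\bigl(y-s\langle Bw,w\rangle\bigr)^2=\Bigl(y-\frac{s\tau}{k}\Bigr)^2+\frac{2s^2|B^\circ|^2}{k(k+2)},\\
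 \bE\langle z,w\rangle^2=\frac{|z|^2}{k},\qquad
 \bE|PB^\circ w|^2=\frac{|B^\circ|^2}{k+2},\qquad
 \bE|Pz|^2=\frac mk|z|^2.
\end{gather*}
Moreover, \eqref{eq:moments} gives $D\,\bE(\sigma-sp^2/\sigma)^2=k+3s^2/(D-3)$. Hence
\begin{equation}\label{eq:q}
 q_s(N,S)=m\Bigl(y-\frac{s\tau}{k}\Bigr)^2+\kappa\Bigl(\frac mk\tau^2+2\tau y\Bigr)-\alpha|B^\circ|^2-\beta|z|^2,
\end{equation}
where
\[
 \alpha=\kappa-\frac{2ms^2+kD}{k(k+2)},\qquad
 \beta=2\kappa-m-\frac{m(3s^2+D)}{k(D-3)}.
\]

In case (i), $y=-\tau$, $D=k+13$ and $\kappa=k+11+1/k$. The first two terms of \eqref{eq:q} add up to
\[
 \frac{(k-1)(k+6)^2-(k+1)(k^2+11k+1)}{k^2}\,\tau^2=-\frac{(k-6)^2+1}{k^2}\,\tau^2.
\]
With $j=k-2\ge0$, we also have
\[
 k(k+2)\alpha=j^3+18j^2-2j+6>0,\qquad
 \beta>k+22-\frac{k+121}{k+10}>0.
\]

In case (ii), $y=-\tau/2$. With $x=D-1=k+2s$, the first two terms of \eqref{eq:q} add up to
\[
 \frac{mx^2-4kx+4m}{4k^2}\,\tau^2.
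\]
The numerator has two distinct roots, and the larger is $x_n$. It is therefore negative just below $x_n$. By continuity, it remains to check that $\alpha,\beta>0$ at $x=x_n$.

For $n=6$ we have $x_6=4$, $D=5$, $s=-1/2$ and $\kappa=16/5$. These give $\alpha=17/7$ and $\beta=1/10$. For $n=5$ we have $4<x_5<5$, so $5<D<6$, $0<s<1/2$ and $\kappa>13/4$. These give $\alpha>13/4-17/16>0$ and $\beta>7/2-81/32>0$.

Finally, \eqref{eq:coercive} follows by projecting $S$ orthogonally onto the subspace in question and applying Young's inequality.
\end{proof}

\section{Distant test fields and stable bubbles}

The fields needed for case (ii) of Lemma~\ref{lem:form} exist on every open manifold. We construct them from a $3$-Laplace equation with a drift that concentrates the energy in the middle of a long band. The drift term is suggested by the spacetime harmonic functions of \cite{HKKZ}. The second derivative estimate is of Cordes type, as in \cite{MW88}.

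\begin{proposition}\label{prop:fields}
Let $(M^n,g)$ be open, let $K\subset M$ be compact, and let $\eps>0$. There is a vector field $Y\in W^{1,2}$ with compact support in $M\setminus K$ such that, with $N=Y/|Y|$,
\[
 \int_M|Y|^2\ge\frac12,\qquad
 \int_{\{Y\ne0\}}|\nabla Y-(\nabla Y)\tp|^2+\bigl(\dive Y+\langle\nabla_NY,N\rangle\bigr)^2\le\eps.
\]
\end{proposition}

\begin{proof}
We may assume $K\ne\varnothing$. Smoothing a distance function gives a smooth proper function $\rho\ge0$ with $|\nabla\rho|\le2$. Fix $L\ge16$, and choose $a>\max_K\rho$ so that $a$ and $a+2L$ are regular values. On $\Omega=\{a\le\rho\le a+2L\}$ put $h=(\rho-a-L)/L$. Then $|h|\le1$ and $|\nabla h|\le2/L$, and $h=\pm1$ on $\partial\Omega$.

For $\delta>0$, consider the equation
\begin{equation}\label{eq:pde}
 \dive(W\nabla u)+h|\nabla u|^2=0,\qquad W=\sqrt{|\nabla u|^2+\delta^2},
\end{equation}
with $u=h$ on $\partial\Omega$. In nondivergence form it reads
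\begin{equation}\label{eq:nondivergence}
 \Delta u+\langle T_\delta,\Hess u\rangle=-h\frac{|\nabla u|^2}{W},\qquad
 T_\delta=\frac{\nabla u\otimes\nabla u}{W^2}.
\end{equation}
The maximum principle gives the a priori bound $|u|\le1$. Equation \eqref{eq:pde} is smooth and uniformly elliptic, and has divergence structure with natural growth. The gradient and $C^{1,\alpha}$ estimates of Ladyzhenskaya and Ural'tseva thus apply in charts, up to the boundary. The Leray--Schauder theorem then provides a smooth solution \cite[Chapters 11 and 13--15]{GT01}. Since $|u|\le1$, the outward normal derivative satisfies $h\,\partial_\nu u\ge0$.

Some component of $\Omega$ meets both boundary levels, so $\int_\Omega|\nabla u|^2$ has a positive lower bound independent of $\delta$. Multiplying $u$ and $\delta$ by the same positive constant preserves \eqref{eq:pde}. We therefore obtain solutions of \eqref{eq:pde}, for a sequence $\delta\to0$, with
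\[
 \int_\Omega|\nabla u|^2=1,\qquad \int_\Omega W^2\le2,\qquad
 h\,\partial_\nu u\ge0\ \text{ on }\partial\Omega.
\]
The divergence theorem for $hW\nabla u$ gives
\begin{equation}\label{eq:concentration}
 \int_\Omega h^2|\nabla u|^2\le\int_\Omega W\langle\nabla h,\nabla u\rangle\le\frac4L.
\end{equation}

Set $Y_\delta=(1-h^2)\nabla u$ on $\Omega$, and extend it by zero. By \eqref{eq:concentration},
\[
 \frac12\le1-\frac8L\le\int_M|Y_\delta|^2\le1.
\]
The derivative $\nabla Y_\delta$ differs from $(1-h^2)\Hess u$ by a tensor of norm at most $4|\nabla u|/L$. Thus \eqref{eq:nondivergence} and \eqref{eq:concentration} imply
\begin{equation}\label{eq:error}
 \int_\Omega|\nabla Y_\delta-(\nabla Y_\delta)\tp|^2
 +\bigl(\dive Y_\delta+\langle T_\delta,\nabla Y_\delta\rangle\bigr)^2\le\frac{C(n)}{L}.
\end{equation}

We claim that $Y_\delta$ is bounded in $W^{1,2}$ for fixed $L$. At each point, $T_\delta=t\,e\otimes e$ for some $t\in[0,1]$ and some unit vector $e$. Let $S$ be symmetric with $\trace S+t\langle Se,e\rangle=0$, and decompose it with respect to $e$ as in \eqref{eq:blocks}. Then $\tau=-(1+t)y$, and
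\[
 \trace(S^2)-(\trace S)^2=(1-t^2)y^2+\frac{\tau^2}{k}+|B^\circ|^2+2|z|^2\ge\frac{|S|^2}{n}.
\]
So for every endomorphism $S$, with constants depending only on $n$,
\[
 \trace(S^2)-(\trace S)^2\ge c|S|^2
 -C\bigl(|S-S\tp|^2+(\trace S+\langle T_\delta,S\rangle)^2\bigr).
\]
Take $S=\nabla Y_\delta$ and integrate. The claim follows from \eqref{eq:bochner} and \eqref{eq:error}, because $\Ric$ is bounded on $\Omega$.

A subsequence of $Y_\delta$ converges to a field $Y$ weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. Since $|\nabla u|\ge|Y_\delta|$, the bounded tensors $T_\delta$ converge almost everywhere on $\{Y\ne0\}$ to $N\otimes N$. On that set, $\langle T_\delta,\nabla Y_\delta\rangle$ therefore converges weakly in $L^2$ to $\langle\nabla_NY,N\rangle$. Apply weak lower semicontinuity to \eqref{eq:error}, with $L\ge C(n)/\eps$.
\end{proof}

We turn to hypersurfaces. Let $\Sigma$ be closed and connected, with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H=\trace A$. For a smooth function $\mu$, we call $\Sigma$ a \emph{stable $\mu$-bubble} if $H=\mu$ and the operator
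\[
 J=-\Delta_\Sigma-\Ric(\nu,\nu)-|A|^2-\nu(\mu)
\]
is nonnegative. Every closed smooth boundary component of a local minimizer of $\Per(E)-\int_E\mu$ is of this kind. If $\BiRic_g\ge b$, a positive first eigenfunction $u$ of $J$ satisfies
\begin{equation}\label{eq:spectral}
 \Ric_\Sigma(e,e)-\frac{\Delta_\Sigma u}{u}\ge b+\frac{6-n}{4}\mu^2-|\nabla\mu|
\end{equation}
for every unit tangent vector $e$. This follows from the Gauss equation and the inequality $|A|^2-|Ae|^2+HA(e,e)\ge(6-n)H^2/4$; see \cite[Section 3]{RLi26}.

For $n=6$ the quadratic term in \eqref{eq:spectral} vanishes, so $\mu$ cannot be allowed to blow up. We work instead with sets of finite volume, as in \cite{Zhu26}.

\begin{proposition}\label{prop:regions}
Let $(M^n,g)$, $n\in\{5,6\}$, be open and simply connected, with one end. Suppose that $\BiRic_g\ge b>0$ and $\inj(M,g)>0$. Then every compact set lies in a compact smooth domain $\Omega$ with $\area(\partial\Omega)\le C(n,b)$.
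\end{proposition}

\begin{proof}
Let $K$ be a compact connected smooth domain. Extend its outward unit normal to a smooth vector field $\eta$ with $|\eta|\le1$. Choose a smooth function $\mu\ge-1$, equal to $-1$ outside a compact set, such that
\[
 \mu>\dive\eta\ \text{ on }K,\qquad |\nabla\mu|\le b/2\ \text{ on }M.
\]
Among sets of finite volume and finite perimeter, minimize
\[
 \Per(E)-\int_E\mu=\Per(E)+\vol(E)-\int_E(\mu+1).
\]
As $\mu+1$ has compact support, local BV compactness and lower semicontinuity give a minimizer $E$. Since $n\le7$, we may take $E$ to be a closed domain with smooth boundary. By submodularity and the divergence theorem,
\[
 \Per(E\cup K)-\Per(E)\le\Per(K)-\Per(E\cap K)\le\int_{K\setminus E}\dive\eta.
\]
Minimality therefore forces $K\subset E$.

We show that $E$ is compact. Fix $0<r_0<\inj(M,g)/2$. Croke's inequality \cite[Theorem 11]{Cro80} gives
\begin{equation}\label{eq:croke}
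 \Per(E')\ge c(n)\vol(E')^{(n-1)/n}
\end{equation}
for every finite-perimeter subset $E'$ of a ball of radius $r_0$. Let $x\in E$ be a point with $\mu=-1$ on $B(x,r_0)$, and put $V(r)=\vol(E\cap B(x,r))>0$. Comparison with $E\setminus B(x,r)$ gives $\Per(E\cap B(x,r))\le2V'(r)$ for almost every $r<r_0$. Together with \eqref{eq:croke}, this yields $V(r_0)\ge c'(n)r_0^n$. Since $E$ has finite volume, it is bounded.

By \eqref{eq:spectral}, each component $\Sigma$ of $\partial E$ carries a function $u>0$ with
\[
 \Ric_\Sigma\ge\Bigl(\frac{\Delta_\Sigma u}{u}+\frac b2\Bigr)g_\Sigma.
\]
Antonelli and Xu \cite{AX24} proved that a closed connected manifold $\Sigma^k$, $k\ge3$, with $\Ric_\Sigma\ge(\Delta_\Sigma u/u+(k-1)\lambda)g_\Sigma$ for some $u>0$ and $\lambda>0$ has volume at most $\lambda^{-k/2}\vol(\bS^k)$. Thus $\area(\Sigma)\le C(n,b)$.

Let $E_0$ be the component of $E$ containing $K$. Because $M$ is simply connected, every component of $\partial E_0$ separates $M$. Hence each component of $M\setminus E_0$ has connected boundary. Exactly one of them is unbounded, and we take $\Omega$ to be its complement.
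\end{proof}

\section{Conjugate radius bounds}

The following statement contains Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:infinity}
Let $(M^n,g)$, $n\in\{5,6\}$, be open, with $\BiRic_g\ge b>0$ outside a compact set. Then $\conjrad_\infty(M,g)\le\pi\sqrt{c_n/b}$.
\end{theorem}

\begin{proof}
Otherwise, choose $\ell$ with $\pi\sqrt{c_n/b}<\ell<\conjrad_\infty(M,g)$. For a large compact set $K$, the set $U=M\setminus K$ is $\ell$-admissible and $\BiRic_g\ge b$ on $U$. By \eqref{eq:xn}, we can choose $s$ as in Lemma~\ref{lem:form}(ii) with
\[
 \theta:=(D-1)b-mD\frac{\pi^2}{\ell^2}>0.
\]
Apply \eqref{eq:integral} and \eqref{eq:coercive} to the field given by Proposition~\ref{prop:fields}. We obtain $\theta/2\le C(n,s)\eps$ for every $\eps>0$, a contradiction.
\end{proof}

Before proving part (b), we record two standard consequences of a spectral gap on one-forms. We use the essential self-adjointness of $\Delta$ and $\Delta_1$ on complete manifolds \cite{Str83}.

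\begin{lemma}\label{lem:gap}
Let $M$ be complete, with infinite volume and $0\notin\spec\Delta_1$. Then $\lambda_0(M)>0$, and the complement of a compact set has at most one component of infinite volume.
\end{lemma}

\begin{proof}
There is a constant $C$ such that every smooth compactly supported one-form $\omega$ satisfies
\[
 \|\omega\|_2^2\le C\bigl(\|d\omega\|_2^2+\|d^*\omega\|_2^2\bigr).
\]
Taking $\omega=du$ shows that $-\Delta$ has no spectrum in $(0,1/C)$. Zero is not an eigenvalue, since the volume is infinite. Hence $\lambda_0(M)>0$.

Suppose that there are two components of infinite volume. Choose a smooth function $f$, locally constant outside a compact set, which equals $0$ far out on the first and $1$ far out on the second. Since $\Delta$ is invertible, there are $u_j\in C_c^\infty(M)$ with $u_j\to u$ and $\Delta u_j\to\Delta f$ in $L^2$. Taking $\omega=d(f-u_j)$ shows that $f-u$ is constant. This is incompatible with $u\in L^2$.
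\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that \eqref{eq:main} fails. Then there is $\ell<\conjrad(M,g)$ with
\[
 (n+11)b>(n-2)(n+12)\frac{\pi^2}{\ell^2}.
\]
Take $s=6$, so that $D=n+12$. Proposition~\ref{prop:integral} and Lemma~\ref{lem:form}(i) give
\begin{equation}\label{eq:gap}
 \int_M|Y|^2+|\nabla Y|^2\le C\int_M|dY^\flat|^2+(\dive Y)^2
\end{equation}
for all smooth compactly supported $Y$. In particular, $0\notin\spec\Delta_1$. This settles the first case.

Now let $n\in\{5,6\}$ and $\inj(M,g)>0$. Passing to the universal cover preserves these hypotheses and the conjugate radius, so we may assume that $M$ is simply connected. By \eqref{eq:croke}, balls of a fixed small radius have volume bounded below. Every end therefore has infinite volume. Lemma~\ref{lem:gap} shows that $M$ has one end and $\lambda_0(M)>0$.

We deduce from \eqref{eq:gap} a linear isoperimetric inequality, in the spirit of Buser \cite{Bus82}. Let $\Omega$ be a compact smooth domain with indicator function $\chi_\Omega$. Choose $u\in C_c^\infty(M)$ with $\|\Delta u-\chi_\Omega\|_2\le\frac12\vol(\Omega)^{1/2}$, and put $Y=\nabla u$. Then
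\[
 \int_\Omega\dive Y\ge\frac12\vol(\Omega),\qquad
 \int_M|Y|^2+|\nabla Y|^2\le C_1\vol(\Omega),
\]
where $C_1$ is independent of $\Omega$. For $T>0$, the truncation $Y_T=Y/\max\{1,|Y|/T\}$ satisfies $|Y_T|\le T$ and $|\nabla Y_T|\le|\nabla Y|$. It agrees with $Y$ where $|Y|\le T$. Hence, almost everywhere,
\[
 |\dive(Y-Y_T)|\le\frac{2\sqrt n}{T}\,|Y|\,|\nabla Y|.
\]
The divergence theorem for $Y_T$ now yields
\[
 \frac12\vol(\Omega)\le T\area(\partial\Omega)+\frac{\sqrt n\,C_1}{T}\vol(\Omega).
\]
With $T=4\sqrt n\,C_1$, we get $\vol(\Omega)\le4T\area(\partial\Omega)$. Since $\vol M=\infty$, this contradicts Proposition~\ref{prop:regions}.

The last assertion of Theorem~\ref{thm:main} is trivial if $\inj(M,g)=0$, and otherwise follows from $\inj(M,g)\le\conjrad(M,g)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:integral} uses only the average of $\BiRic(N,w)$ over $w$. So Theorem~\ref{thm:infinity} and the spectral case of Theorem~\ref{thm:main}(b) remain true under the weaker hypothesis
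\[
 \Scal_g\,g+(n-3)\Ric_g\ge(n-1)b\,g.
\]
Also, \eqref{eq:gap} does not use noncompactness. Thus \eqref{eq:main} holds, in every dimension $n\ge3$, for closed manifolds with $\BiRic_g\ge b$ and nonzero first Betti number.
\end{remark}

\section{Rigidity in dimension four}

We use two results of R.~Li. The first is \cite[Lemma 2.1 and Proposition 2.2]{RLi26}, applied to the complement of a small ball in $\Sigma$ and with empty exceptional set, respectively. The second is \cite[Proposition 3.1]{RLi26}. Homology has real coefficients.

\begin{lemma}[R.~Li]\label{lem:li}
Let $(M^4,g)$ be complete and oriented.
\begin{enumerate}
\item[(i)] Let $\Sigma$ be a closed connected oriented embedded hypersurface with
\begin{equation}\label{eq:c}
 \Ric_\Sigma\ge\Bigl(\frac{\Delta_\Sigma u}{u}+c\Bigr)g_\Sigma
\end{equation}
for a smooth function $u>0$ and a constant $c>0$. Then $\diam\Sigma\le\pi\sqrt{2/c}$. If moreover $c>2$ and $\conjrad(M,g)\ge\pi$, then $[\Sigma]=0$ in $H_3(M)$.
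\item[(ii)] If $M$ is open, $\BiRic_g\ge2$ and $o\in M$, then there are such hypersurfaces with $c=1$, arbitrarily far from $o$, whose class in $H_3(M\setminus\{o\})$ is nonzero.
\end{enumerate}
\end{lemma}

We also use the standard existence theorem for $\mu$-bubbles \cite{CL24}, whose barrier argument is given in \cite[Section 3]{RLi26}. Consider a compact four-dimensional band on which $\mu\to-\infty$ at the outer boundary. At the inner boundary, suppose either that $\mu\to+\infty$, or that $\mu$ is smooth and $H<\mu$ for the normal pointing into the band. Then the interior contains a finite disjoint union of stable $\mu$-bubbles homologous to the inner boundary.

A closed connected oriented embedded hypersurface will be called \emph{essential} if its class in $H_3(M)$ is nonzero.

\begin{lemma}\label{lem:essential}
Let $(M^4,g)$ be complete and oriented, with $\BiRic_g\ge2$ and $\conjrad(M,g)\ge\pi$.
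\begin{enumerate}
\item[(i)] An essential stable minimal hypersurface is totally geodesic, has constant curvature $1$, and satisfies $\Ric(\nu,\nu)=0$.
\item[(ii)] If $M$ is simply connected, the mean curvature of every essential hypersurface vanishes somewhere.
\item[(iii)] If $M$ has at least two ends, it contains an essential stable minimal hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda\ge0$ be the first eigenvalue of $J+|A|^2/3$ on the hypersurface $\Sigma$, with eigenfunction $u>0$. Since $A$ is trace-free, $|Ae|^2\le\frac23|A|^2$ for unit vectors $e$. The Gauss equation gives
\begin{equation}\label{eq:minimal}
 \Ric_\Sigma(e,e)-\frac{\Delta_\Sigma u}{u}
 =\BiRic(e,\nu)+\frac23|A|^2-|Ae|^2+\lambda\ge2+\lambda.
\end{equation}
Lemma~\ref{lem:li}(i) forces $\lambda=0$. As $J\ge0$, it follows that $A=0$.

Jacobi fields of $\Sigma$ are now Jacobi fields of $M$, so $\conjrad(\Sigma)\ge\pi$. Green's inequality and the trace of \eqref{eq:minimal} give
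\[
 6\vol(\Sigma)\ge\int_\Sigma\Scal_\Sigma\ge6\vol(\Sigma)+3\int_\Sigma|\nabla\log u|^2.
\]
Hence $u$ is constant and $\Ric_\Sigma=2g_\Sigma$, so the three-manifold $\Sigma$ has constant curvature $1$. The equation $Ju=0$ gives $\Ric(\nu,\nu)=0$.

(ii) An essential hypersurface $\Sigma$ separates $M$ into two unbounded regions. Suppose that $H$ has no zero. Choose $\nu$ so that $H<-\delta<0$, and let $V$ be the closed region into which $\nu$ points. Take a smooth proper function $\rho:V\to[0,\infty)$ with $|\nabla\rho|\le1$ whose zero level is regular and equals $\Sigma$. Let $L>4/\delta$ be a regular value, and put $\mu=-4/(L-\rho)$ on $\{\rho<L\}$. Then $H<\mu$ on $\Sigma$, and $\mu^2/2-|\nabla\mu|>0$.

The band $\{\rho\le L\}$ thus contains an essential stable $\mu$-bubble. By \eqref{eq:spectral} and compactness, it satisfies \eqref{eq:c} with $c>2$. This contradicts Lemma~\ref{lem:li}(i).

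(iii) Choose a smooth proper surjection $\rho:M\to\bR$ with $|\nabla\rho|\le1$. Its regular levels are nonzero in $H_3(M)$, since they have intersection number one with a proper curve along which $\rho$ runs from $-\infty$ to $+\infty$. Let $\zeta$ be a smooth odd nondecreasing function that vanishes near $0$ and equals $1$ on $[1,\infty)$. For large regular values $\pm L$, put
\[
 \mu_L=-\frac{4\zeta(\rho)}{L-|\rho|}\qquad\text{on }\{|\rho|<L\}.
\]
Then $\mu_L^2/2-|\nabla\mu_L|>0$ outside $K=\{|\rho|\le1\}$, and $\mu_L\to0$ smoothly on compact sets.

The boundary of the minimizing region $E_L$ has an essential component $\Sigma_L$. By \eqref{eq:spectral} and Lemma~\ref{lem:li}(i), $\Sigma_L$ meets $K$, and its diameter is at most $\sqrt2\,\pi$ for large $L$. So the $\Sigma_L$ remain in a fixed compact set.

By compactness and regularity for almost minimizers of perimeter \cite[Part III]{Mag12}, a subsequence of $E_L$ converges to a local minimizer of perimeter. Since $\dim M<8$, the boundaries converge smoothly, with multiplicity one, on compact sets. A subsequence of $\Sigma_L$ therefore converges to an essential stable minimal hypersurface.
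\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(a)]
Apply Lemma~\ref{lem:essential}(iii) and (i) to $M$, or to its orientable double cover. The resulting hypersurface has finite fundamental group. Hence a component $\Sigma$ of its preimage in $\widetilde M$ is compact. It is essential, because its class projects to a nonzero multiple of the original class. It is also totally geodesic, of curvature $1$, with $\Ric(\nu,\nu)=0$.

The Jacobi operator of $\Sigma$ is $-\Delta_\Sigma$. As in \cite{BBN10}, the implicit function theorem gives a foliation of a neighborhood of $\Sigma$ by graphs of constant mean curvature. These graphs are minimal by Lemma~\ref{lem:essential}(ii). They are stable, because the lapse is a positive Jacobi field. By Lemma~\ref{lem:essential}(i), they are totally geodesic and the lapse is harmonic, hence constant, on each of them. So a neighborhood of $\Sigma$ is a Riemannian product.

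Fix one side of $\Sigma$. Let $T$ be maximal such that the normal exponential map embeds the product $\Sigma\times[0,T)$ isometrically, and suppose that $T<\infty$. At time $T$ we obtain a totally geodesic immersion of $\Sigma$ with $\Ric(\nu,\nu)=0$.

If two points have the same image, the corresponding sheets are tangent, since otherwise earlier slices would intersect themselves. Their normals are opposite, by uniqueness of geodesics. Being totally geodesic, the sheets coincide locally. The set of such points is then open and closed in $\Sigma$, so the slices close up and the chosen side of $\Sigma$ is compact. This is impossible because $\Sigma$ is essential.

The slice at time $T$ is therefore embedded and essential. It has a product neighborhood by the argument above, contradicting the maximality of $T$. Thus $\widetilde M=\Sigma\times\bR$, and $\Sigma=\bS^3(1)$ by simple connectivity.

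The deck group acts on the factor $\bR$ through a discrete group of isometries. If this group were nontrivial, $M$ would be compact or would have one end. Hence $M=(\bS^3(1)/\Gamma)\times\bR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(b) and of the last assertion]
Let $M$ be closed, and suppose first that $\widetilde M$ is noncompact. If $\widetilde M$ had only one end, each hypersurface in Lemma~\ref{lem:li}(ii) would bound a compact region containing $o$. These regions would have arbitrarily large volume, while their boundaries would have diameter at most $\sqrt2\,\pi$. Deck transformations move all these boundaries into one compact smooth domain $K$. The translated regions then lie in the compact set obtained by adding to $K$ its bounded complementary components, a contradiction. So $\widetilde M$ has at least two ends, and part (a) gives $\widetilde M=\bS^3(1)\times\bR$.

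Now let $\widetilde M$ be compact. If $b_2(\widetilde M)=0$, then $\widetilde M$ is a homotopy sphere, and is homeomorphic to $\bS^4$ by Freedman's theorem \cite{Fre82}. Otherwise, for a suitable orientation, there is a nonzero self-dual harmonic two-form $\omega$.

Regard self-dual forms as skew endomorphisms, with the norm for which $|\omega v|=|\omega|$ on unit vectors $v$. Where $\omega\ne0$, the endomorphism $\mathcal J=\omega/|\omega|$ is an orthogonal complex structure. Let $\mathcal K$ be the average of $\langle R(\omega v,v)v,\omega v\rangle$ over unit vectors $v$.

In the usual norm on bivectors, $v\wedge\mathcal Jv=(\varphi+\psi)/\sqrt2$, where $\varphi$ is a unit multiple of $\omega$ and $\psi$ is uniformly distributed on the unit sphere of $\Lambda^-$. The block decomposition of the curvature operator therefore gives
\[
 \mathcal K=\frac12\langle W^+\omega,\omega\rangle+\frac{\Scal}{12}|\omega|^2,
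\]
where $W^+$ is the self-dual Weyl operator. The Weitzenb\"ock formula \cite[Appendix C]{FU91} reads $\nabla^*\nabla\omega-2W^+\omega+\frac13\Scal\,\omega=0$. Integrating over $\widetilde M$, we find
\begin{equation}\label{eq:K}
 \int\mathcal K=\int\frac{\Scal}{6}|\omega|^2+\frac14|\nabla\omega|^2.
\end{equation}

Apply Lemma~\ref{lem:green} with $\ell=\pi$ to the single field $Z=\omega\gamma'$. Since $\nabla_v\omega$ is self-dual, the average of $|(\nabla_v\omega)v|^2$ is $|\nabla\omega|^2/4$. Thus
\begin{equation}\label{eq:K-green}
 \int\mathcal K\le\int|\omega|^2+\frac14|\nabla\omega|^2.
\end{equation}
By \eqref{eq:K}, this says that $\int\Scal\,|\omega|^2\le6\int|\omega|^2$. On the other hand, averaging the inequality $\BiRic(v,\mathcal Jv)\ge2$ gives $\frac12\Scal\,|\omega|^2-\mathcal K\ge2|\omega|^2$. Using \eqref{eq:K} again,
\[
 2\int|\omega|^2\le\int\frac{\Scal}{3}|\omega|^2-\frac14|\nabla\omega|^2
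 \le2\int|\omega|^2-\frac14\int|\nabla\omega|^2.
\]
So $\omega$ is parallel, $\widetilde M$ is K\"ahler, and equality holds in \eqref{eq:K-green}.

The nonnegative index form then vanishes on $\sin(t)\,\mathcal J\gamma'$ along every geodesic of length $\pi$. This field is therefore a Jacobi field, which means that $R(\mathcal Jv,v)v=\mathcal Jv$ for all unit $v$. Hence the holomorphic sectional curvature is $1$, and $\widetilde M=\mathbb{CP}^2$.

Finally, if $\conjrad(M,g)>\pi$, then $M$ is closed by the four-dimensional case of \eqref{eq:cylinder}, which is \cite[Theorem 1.1]{RLi26}. Both $\bS^3(1)\times\bR$ and this $\mathbb{CP}^2$ have conjugate radius exactly $\pi$, so only the first alternative in (b) remains.
\end{proof}

\begin{remark}
All three alternatives in Theorem~\ref{thm:four}(b) occur. The hypotheses hold on $\bS^4(r)$ for $1\le r\le\sqrt{5/2}$ and on $\bS^3(1)\times\bS^1$. They also hold on $\mathbb{CP}^2$ with $1/4\le\sec\le1$, where $\BiRic=3-\sec\ge2$. In particular, the threshold $\pi$ in the sphere theorem cannot be lowered.
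\end{remark}

\end{document}
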